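\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\g{\mathfrak g}
\newcommand\bra[1]{\langle#1|}
\newcommand\ket[1]{|#1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cas}{Cas}
\title[Polynomial solutions of $q$KZ in arbitrary rank and level]{Polynomial solutions of the quantum Knizhnik--Zamolodchikov equation in arbitrary rank and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the highest-weight to highest-weight correlation functions of perfect vertex operators for every untwisted quantum affine algebra and every positive integer level. Each site may carry any Kirillov--Reshetikhin module of that level. Up to an explicit scalar, the result is a polynomial solution of the $q$KZ equation with coprime entries and known degree. At suitable roots of unity it is an eigenvector of twisted transfer matrices. This extends the results of Fonseca and Zinn-Justin for $\mathfrak{sl}(2)$. We also disprove their conjecture that this eigenvector is always the ground state.
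\end{abstract}
\maketitle

\section{Introduction}
Matrix elements of products of $q$-vertex operators (VOs) solve the quantum Knizhnik--Zamolodchikov ($q$KZ) equation \cite{FR}. At a positive integer level $\ell$, the simplest VOs are the perfect ones. Their source determines their target, and they produce a single conformal block. Fonseca and Zinn-Justin \cite{FZ} computed this block for $U_q(\widehat{\mathfrak{sl}(2)})$ as a contour integral containing a Macdonald polynomial. They proved that it is a polynomial up to a scalar, and that it gives an eigenvector of the twisted spin $\ell/2$ chain when $q^2$ is a primitive $(\ell+2)$th root of unity.

In higher rank, the comparable results known to us concern level one or the vector representation. For $\mathfrak{sl}(N)$ they include the bosonized VOs of \cite{Ko}, the polynomial solutions of \cite{DZ,KT}, and the rational analogue of \cite{RTVZ}. At higher level, perfect VOs are usually obtained from perfect crystals \cite{DJO}, which are constructed type by type; see \cite{FOS} for the nonexceptional types.

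Here we treat every simple Lie algebra $\g$, every level, every highest weight of that level, and every sequence of Dynkin nodes along the chain. We prove that perfect VOs exist and are unique (Theorem~\ref{thm:vo}), and give integral formulae for their correlation functions (Proposition~\ref{prop:P} and Theorem~\ref{thm:int}). We find the exact denominator and the degree (Theorem~\ref{thm:pol}), and obtain a polynomial solution of $q$KZ (Theorem~\ref{thm:qkz}). At a root of unity this solution is an eigenvector of the transfer matrices attached to all nodes (Theorem~\ref{thm:eig}). Finally, we show that the ground state conjecture of \cite[\S4.2]{FZ} fails for every $\ell\ge6$, on a chain of two sites (Proposition~\ref{prop:gs}).

As in \cite{FZ}, the extremal component of the VO is a bosonic exponential. We combine it with the lattice translations of \cite{Be}, which removes the need for parafermions. Several other ideas are borrowed. Poles are controlled by the Baxter operators of \cite{FH}, in the manner of \cite{GW,Zh}; the resulting denominators have the form proposed for $R$-matrices in \cite{FO}. Cyclicity rests on an identity of the type found in \cite{PS}; compare the quantized conformal blocks of \cite{MV}. The eigenvector argument adapts the one that \cite{FZ} attributes to R.~Weston. We do not treat twisted affine algebras, and we make no claim about crystals.

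Section~\ref{sec:vo} constructs the VOs, section~\ref{sec:corr} computes their correlation functions, and section~\ref{sec:spin} deals with spin chains. Two appendices contain the remaining computations.

\section{Construction of $U_q(\hat\g)$ perfect vertex operators}\label{sec:vo}
\subsection{The algebra $U_q(\hat\g)$}
Let $I$ be the set of nodes of $\g$ and $\hat I=I\cup\{0\}$. Short roots have square length $2$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $q_i=q^{d_i}$. Let $\rho$ be the Weyl vector of $\g$, and define $r^*$ by $\alpha_{r^*}=-w_0\alpha_r$. The parameter $q$ is an indeterminate, and scalars are extended from $\mathbb C(q)$ when necessary. Fix $\ell\ge1$ and set
\[
c=d_0\ell,\quad \eta=d_0h^\vee,\quad p=c+\eta,\quad \gamma=q^c,\quad \ell_r=c/d_r,\quad \varpi_r=\ell_r\omega_r .
\]

The algebra $U=U_q(\hat\g)$, taken without derivation, has Chevalley generators $e_i,f_i,K_i^{\pm1}$ ($i\in\hat I$), with
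\[
\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i .
\]
The $e_i$ generate $U^+$. The central element $C=K_\delta$ acts by $\gamma$ at level $\ell$. We use the Drinfeld generators of \cite[Thm.~4.7]{Be}, in the form
\[
x_i^\pm(w)=\sum_m x^\pm_{i,m}w^{-m},\qquad
k_i^\pm(w)=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{n>0}h_{i,\pm n}w^{\mp n}\Big).
\]
Here $x^+_{i,0}=e_i$, $x^-_{i,0}=f_i$, and
\begin{gather}
(w-q^{\pm(\alpha_i,\alpha_j)}w')\,x_i^\pm(w)x_j^\pm(w')=(q^{\pm(\alpha_i,\alpha_j)}w-w')\,x_j^\pm(w')x_i^\pm(w),\label{eq:quad}\\
[x^+_{i,m},x_j^-(w)]=\delta_{ij}\,w^m\,\frac{C^mk_i^+(C^{1/2}w)-C^{-m}k_i^-(C^{-1/2}w)}{q_i-q_i^{-1}}.\label{eq:ef}
\end{gather}
Let $B(q)=(q^{(\alpha_i,\alpha_j)}-q^{-(\alpha_i,\alpha_j)})_{i,j\in I}$, and put
\[
\pi_{ij}(q)=(q^c-q^{-c})B(q)^{-1}_{ij},\qquad
a_{i,n}=nC^{|n|/2}\sum_jB(q^n)^{-1}_{ij}(q_j-q_j^{-1})h_{j,n}.
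\]
The function $\pi_{ij}=\pi_{ji}$ is invariant under $q\to q^{-1}$. We have
\begin{equation}\label{eq:ax}
[a_{i,n},x_j^+(w)]=\delta_{ij}w^nx_j^+(w),\qquad [a_{i,n},x_j^-(w)]=-\delta_{ij}C^{|n|}w^nx_j^-(w),
\end{equation}
and $[a_{i,n},a_{j,n'}]=\delta_{n+n',0}\,n\gamma^{|n|}\pi_{ij}(q^n)$ at level $\ell$. For $n>0$, both $a_{i,n}$ and $C^nK_i^{-1}x^-_{i,n}$ lie in $U^+$.

The letters $\lambda,\mu$ denote dominant weights of level $\ell$, with classical parts $\bar\lambda,\bar\mu$ and Dynkin labels $\lambda_i,\mu_i$. The irreducible module $V(\lambda)$ is graded so that its highest weight vector $\ket\lambda$ has degree $0$ and $x^\pm_{i,m}$ lowers the degree by $m$. Its completion is $\hat V(\lambda)$. An extremal vector of classical weight $\nu$ has degree $(|\nu|^2-|\bar\lambda|^2)/2c$.

We use four known facts.

\smallskip\noindent(F1) \emph{Coproducts} (\cite[Prop.~5.3]{Be}, \cite{Da}; see also \cite[\S2.5]{HJ}). Modulo terms whose second factor has a nonzero classical weight in the positive root cone,
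\[
\Delta a_{i,n}\equiv a_{i,n}\otimes1+C^{|n|}\otimes a_{i,n}.
\]
Modulo $\sum_{j\in I}U\otimes Ue_j$,
\[
\Delta x^-_{i,1}\equiv x^-_{i,1}\otimes C^{-1}K_i+1\otimes x^-_{i,1}.
\]
In the second formula, Beck's result says that the other second factors have classical weight greater than $-\alpha_i$. As $CK_i^{-1}x^-_{i,1}\in U^+$ has weight $\delta-\alpha_i$, they cannot involve $e_0$.

\smallskip\noindent(F2) \emph{Translations} \cite[\S\S3--4]{Be}. For $r\in I$, write the translation by $\omega_r^\vee$ as a diagram automorphism $\tau_r$ times an element of the affine Weyl group. The $\tau_r$ commute, and $\tau_r\tau_{r^*}=1$. Lusztig's symmetries give a bijection $\sigma_r:V(\mu)\to V(\tau_r\mu)$ with
\[
\sigma_r\,x_i^\pm(w)=w^{\mp\delta_{ir}}x_i^\pm(w)\,\sigma_r .
\]
It commutes with the $a_{i,n}$, adds $\varpi_r$ to classical weights, and preserves extremal vectors. The $\sigma_r$ commute up to scalars.

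\smallskip\noindent(F3) \emph{Reciprocity} \cite{DJO}. Let $W$ be finite-dimensional. The map $\Phi\mapsto\bra\lambda\Phi(\ket\mu\otimes\cdot\,)$ identifies the intertwiners $V(\mu)\otimes W\to\hat V(\lambda)$ with the linear forms on $W$ that are supported in weight $\bar\lambda-\bar\mu$ and vanish on $e_i^{\lambda_i+1}W$ for all $i\in\hat I$.

\smallskip\noindent(F4) In a product of finite-dimensional $U_q(\mathfrak{sl}(2))$-modules, a vector of weight $n\ge0$ is killed by $e$ if and only if it is killed by $f^{n+1}$. We apply this to the subalgebras generated by $x^+_{i,m}$, $x^-_{i,-m}$ and $(K_iC^m)^{\pm1}$. They and their images under the antipode are braid group conjugates of the subalgebra with $m=0$. They therefore act locally finitely on integrable modules, and the full dual of an integrable module is a product of finite-dimensional modules for each of them.

\subsection{Kirillov--Reshetikhin modules}
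Let $V^r_z$ be the simple finite-dimensional module whose highest monomial, in the notation of \cite{FM}, is $\mathbf m=\prod_{t=1}^{\ell_r}Y_{r,zq_r^{\ell_r+1-2t}}$. Its underlying space does not depend on $z$: a mode of index $m$ acts by $z^m$ times its action at $z=1$. The highest vector $v$ has weight $\varpi_r$ and satisfies
\begin{equation}\label{eq:KR}
x^+_{i,m}v=0,\qquad x^-_{i,m}v=\delta_{ir}(\gamma z)^mf_rv,\qquad f_r^{\ell_r+1}v=0 .
\end{equation}
By \cite[\S6]{FM}, the lowest monomial is obtained from $\mathbf m$ by $Y_{r,b}\mapsto Y^{-1}_{r^*,bq^\eta}$. Denoting the lowest vector by $\bar v$, we get
\begin{equation}\label{eq:eig}
a_{s,n}v=\pi_{rs}(q^n)z^nv,\qquad a_{s,n}\bar v=-\pi_{r^*s}(q^n)(q^\eta z)^n\bar v .
\end{equation}

\begin{lemma}\label{lem:KR}
A level zero module generated by a nonzero vector $v$ of weight $\varpi_r$ satisfying \eqref{eq:KR} is isomorphic to $V^r_z$.
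\end{lemma}
\begin{proof}
By \eqref{eq:ef}, $v$ has monomial $\mathbf m$. The module is $U_q(\g)$-integrable, so it has finitely many weights. Its weight spaces are finite-dimensional by \eqref{eq:quad}, as in \cite[\S5]{CP}.

Each $x^-_{i,m}$ multiplies monomials by factors $A_{i,b}^{-1}$ \cite[\S3.3]{MY}. By \eqref{eq:KR}, every monomial other than $\mathbf m$ is thus $\mathbf mA^{-1}_{r,\gamma z}$ times such factors. In $\mathbf mA^{-1}_{r,\gamma z}$, the variables $Y_{i,zq^k}$ with largest $k$ have negative exponents. Multiplication by $A^{-1}_{i,b}$ preserves this property (right-negativity, \cite[\S6]{FM}). So $\mathbf m$ is the only dominant monomial, and the module is simple.
\end{proof}

The lowest monomial is $\mathbf m$ times a product of factors $A_{s,b}^{-1}$ \cite[\S4]{FM}, each of which lowers the eigenvalue of $a_{s,n}$ by $b^n$. By \eqref{eq:eig}, there is therefore a finite multiset of integers $T_{rs}=T_{sr}$ such that
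\[
\gamma\big(\pi_{rs}(q)+q^\eta\pi_{r^*s}(q)\big)=\sum_{t\in T_{rs}}q^t .
\]
Define
\[
D_{rs}(z,z')=\prod_{t\in T_{rs}}(z'-q^tz),\qquad m_{rs}=(\varpi_{r^*},\varpi_s)/c .
\]
For $\mathfrak{sl}(2)$ one finds $T_{11}=\{2,4,\dots,2\ell\}$. In general, expansion at $q=1$ gives
\begin{equation}\label{eq:moments}
n_{rs}:=|T_{rs}|=m_{rs}+m_{r^*s},\qquad \sum_{t\in T_{rs}}t=c\,n_{rs}+\eta\,m_{rs}.
\end{equation}
We also have
\begin{equation}\label{eq:range}
0<t<2c+\eta\quad(t\in T_{rs}),\qquad\quad t+\eta\text{ is even}\quad(t\in T_{rr^*}).
\end{equation}
The bounds hold because $B(q)^{-1}$ vanishes at $q=0$ and $q=\infty$. For the parity, note that $B(-q)=\varepsilon B(q)\varepsilon$ for a diagonal sign matrix $\varepsilon$, since the Dynkin diagram is a tree. If $r=r^*$, then $\eta$ is even. If $r\ne r^*$, then $\g$ is simply laced and the distance from $r$ to $r^*$ has the parity of $\eta$. In both cases $\varepsilon_r\varepsilon_{r^*}=(-1)^\eta$.

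\subsection{Intertwining relations}
\begin{lemma}\label{lem:iota}
Let $Y$ be a weight module on which $C$ is a scalar. The map $\iota:Y\to Y\otimes V^r_z$, $y\mapsto y\otimes v$, satisfies, for $i\in I$,
\begin{equation}\label{eq:iota}
\begin{gathered}
K_i\iota=\gamma^{\delta_{ir}}\iota K_i,\qquad e_i\iota=\iota e_i,\\
(w-\gamma z)^{\delta_{ir}}x_i^-(w)\,\iota=(\gamma w-z)^{\delta_{ir}}\iota\,x_i^-(w).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
The first line is immediate. The coefficient of $w^0$ in the second line follows from $\Delta f_i$, (F1) and \eqref{eq:KR}. For $i=r$ it reads $(x^-_{r,1}-\gamma zf_r)\iota=\iota(\gamma x^-_{r,1}-zf_r)$. By (F1), $a_{i,\pm1}\iota-\iota a_{i,\pm1}$ is a multiple of $\iota$. Commuting with $a_{i,\pm1}$ gives the other coefficients.
\end{proof}

From now on $z_1,\dots,z_L$ are indeterminates, $r_1,\dots,r_L\in I$ are arbitrary, and
\[
W=V^{r_1}_{z_1}\otimes\cdots\otimes V^{r_L}_{z_L},\qquad v_W=v^{\otimes L},\qquad D_W=\prod_{j<k}D_{r_jr_k}(z_j,z_k).
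\]

We keep track of integrality, for later use. Fix $\zeta\in\mathbb C$ such that $\zeta^2$ is a primitive $p$th root of unity. Let $A\subset\mathbb C(q)$ be the ring of functions regular at $\zeta$, and let $U_A$, $U_A^+$ be the $A$-algebras generated by the corresponding Chevalley generators. The formulae of \cite{Be} relating the two presentations only have denominators $q_i-q_i^{-1}$ and $[k]_{q_i}$ with $k\le h^\vee$. These are units of $A$, so $U_A$ is also generated by the $x^\pm_{i,m}$ and the Cartan elements.

The reduction by \eqref{eq:quad} used in Lemma~\ref{lem:KR} shows that $U_Av\subset V^r_1$ is finitely generated, hence an $A$-lattice. Let $\mathcal A=A[z_1^{\pm1},\dots,z_L^{\pm1}]$, and let $W_{\mathcal A}$ be the $\mathcal A$-span of the tensor product of these lattices.

\begin{lemma}\label{lem:gen}
The module $N=\mathcal AU_Av_W$ contains $D_WW_{\mathcal A}$. It is spanned over $\mathcal A$ by the vectors $x^-_{i_1,m_1}\cdots x^-_{i_M,m_M}v_W$ with all $m_a\ge1$.
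\end{lemma}
The proof is in appendix~\ref{app:baxter}. In particular, $v_W$ generates $W$ whenever $D_W\ne0$.

\subsection{Explicit formulae for the perfect vertex operators}
At level $\ell$, set
\[
E_r^-(z)=\exp\Big(\sum_{n>0}\frac{a_{r,-n}}nz^n\Big),\qquad E_r^+(z)=\exp\Big(-\sum_{n>0}\frac{a_{r,n}}nz^{-n}\Big).
\]
These commute with $x_i^\pm(w)$ for $i\ne r$. For $i=r$, \eqref{eq:ax} gives
\begin{equation}\label{eq:ope}
\begin{aligned}
x_r^+(w)E_r^-&=(1-\tfrac zw)E_r^-x_r^+(w),& E_r^+x_r^+(w)&=(1-\tfrac wz)x_r^+(w)E_r^+,\\
x_r^-(w)E_r^-&=(1-\tfrac{\gamma z}w)^{-1}E_r^-x_r^-(w),\quad& E_r^+x_r^-(w)&=(1-\tfrac{\gamma w}z)^{-1}x_r^-(w)E_r^+ .
\end{aligned}
\end{equation}
Moreover $E_s^+(z')E_r^-(z)=F_{rs}(z/z')E_r^-(z)E_s^+(z')$, where
\begin{equation}\label{eq:F}
F_{rs}(x)=\exp\Big(-\sum_{n>0}\frac{\gamma^n\pi_{rs}(q^n)}nx^n\Big),\qquad F_{rs}(x)F_{r^*s}(q^\eta x)=D_{rs}(x,1).
\end{equation}
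Let $N_r$ act on vectors of $V(\mu)$ of classical weight $\bar\mu+\sum n_i\alpha_i$ by $n_r$. Let $\tau=\prod_j\tau_{r_j}$, and let $\sigma_W$ be a nonzero multiple of $\prod_j\sigma_{r_j}$, chosen independently of the order of the factors. Put
\[
\phi_W=\prod_jE^-_{r_j}(z_j)\ \sigma_W\prod_j(-z_j)^{N_{r_j}}\ \prod_jE^+_{r_j}(z_j):\ V(\mu)\to\hat V(\tau\mu).
\]

\begin{theorem}\label{thm:vo}
There is no nonzero intertwiner $V(\mu)\otimes W\to\hat V(\lambda)$ unless $\lambda=\tau\mu$. In that case the intertwiners form a line, spanned by the unique $\Phi_W$ such that $\Phi_W(y\otimes v_W)=\phi_Wy$ for all $y$.
\end{theorem}
\begin{proof}
\emph{Uniqueness.} By Lemma~\ref{lem:gen}, an intertwiner $\Phi$ is determined by $\phi=\Phi(\,\cdot\otimes v_W)$. Iterating Lemma~\ref{lem:iota} gives
\[
\prod_{j:\,r_j=i}(w-\gamma z_j)\ x_i^-(w)\phi=\prod_{j:\,r_j=i}(\gamma w-z_j)\ \phi\,x_i^-(w).
\]
Write $\phi=\prod E^-\,\phi^0\prod E^+$. By \eqref{eq:ope}, this relation becomes
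\[
\phi^0x_i^-(w)=\prod_{j:\,r_j=i}(-w/z_j)\ x_i^-(w)\phi^0 .
\]
Hence $\phi^0=\chi\,\sigma_W\prod(-z_j)^{N_{r_j}}$, where $\chi:V(\tau\mu)\to\hat V(\lambda)$ commutes with all $K_i$ and $x^-_{i,m}$. By (F4) with $n=0$, each homogeneous component of $\chi$ also commutes with all $x^+_{i,m}$. So $\chi$ is $U$-linear. It is a scalar if $\lambda=\tau\mu$, and zero otherwise.

\emph{Existence for $L=1$.} Let $\lambda=\tau_r\mu$. Give $\mathcal M=\Hom(V(\mu),\hat V(\lambda))$ the level zero action, written with a dot, for which the evaluation map $V(\mu)\otimes\mathcal M\to\hat V(\lambda)$ is $U$-linear. It is the full dual of an integrable module, so (F4) applies.

By \eqref{eq:ope} and (F2), $\phi=\phi_W$ satisfies \eqref{eq:iota} in place of $\iota$. The first line of \eqref{eq:iota} says that $\phi\in\mathcal M$ has weight $\varpi_r$ and that $e_i\cdot\phi=0$ for $i\in I$. Thus $f_i^{\,\delta_{ir}\ell_r+1}\cdot\phi=0$. The error terms in the formula for $\Delta x^-_{i,1}$ kill $\phi$, so the second line gives
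\[
x^-_{i,1}\cdot\phi=\delta_{ir}\,\gamma z\,f_r\cdot\phi .
\]
Since $x^-_{i,1}f_i=q_i^{-2}f_ix^-_{i,1}$, we obtain $(x^-_{i,1})^{\delta_{ir}\ell_r+1}\cdot\phi=0$. Then $x^+_{i,-1}\cdot\phi=0$ by (F4).

Now $h_{i,1}\cdot\phi$ is proportional to $e_ix^-_{i,1}\cdot\phi$, and $h_{i,-1}\cdot\phi$ to $x^+_{i,-1}f_i\cdot\phi$. The displayed relation lets us exchange $x^-_{i,1}$ and $f_i$, so both are multiples of $\phi$. Commuting with $h_{i,\pm1}$ yields all of \eqref{eq:KR}. By Lemma~\ref{lem:KR}, $U\cdot\phi\cong V^r_z$, and evaluation is the required intertwiner.

\emph{Existence in general.} Let $o_r$ be the degree of $\sigma_r\ket\mu$, namely
\[
o_r=\big(|\bar\mu+\varpi_r|^2-|\overline{\tau_r\mu}|^2\big)/2c .
\]
By uniqueness, the matrix elements of the one-site VO from degree $d$ to degree $d'$ are constants times $z^{d'-d-o_r}$. One-site VOs can therefore be composed as formal series in the $z_j/z_{j+1}$. By \eqref{eq:F}, the extremal component of the composite is a scalar series times $\phi_W$. After division by this series, all matrix elements are rational, by Lemma~\ref{lem:gen}.
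\end{proof}

The same computation shows that, for a splitting $W=W'\otimes W''$,
\begin{equation}\label{eq:prod}
\Phi_{W''}\circ(\Phi_{W'}\otimes1)=\mathsf m\prod_{j\in W',\,k\in W''}F_{r_jr_k}(z_j/z_k)\ \Phi_W ,
\end{equation}
where $\mathsf m$ is a nonzero constant times a monomial in the variables of $W''$.

\subsection{The $R$-matrix}
Let $\check R(z_1,z_2):V^r_{z_1}\otimes V^s_{z_2}\to V^s_{z_2}\otimes V^r_{z_1}$ be the rational intertwiner that fixes $v\otimes v$. The universal $R$-matrix \cite{FR} shows that it is regular and invertible at $z_1=0$ and at $z_2=0$, with
\begin{equation}\label{eq:R0}
\check R(z_1,0)(x\otimes y)=q^{(\wt x,\wt y)-(\varpi_r,\varpi_s)}\,y\otimes x+\cdots,
\end{equation}
where the omitted terms raise the weight of $y$. We normalize it as
\[
\check{\mathbf R}(z_1,z_2)=\frac{D_{rs}(z_1,z_2)}{D_{rs}(z_2,z_1)}\,\check R(z_1,z_2).
\]
For $\mathfrak{sl}(2)$ this is the normalization of \cite{FZ}. By Lemma~\ref{lem:gen}, the operator $D_{rs}(z_2,z_1)\check{\mathbf R}(z_1,z_2)$ preserves the lattices.

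\section{Correlation functions of perfect vertex operators}\label{sec:corr}
Fix $\mu$, and put $\lambda=\tau\mu$. The vector $\ket\xi=\sigma_W\ket\mu$ is extremal, of classical weight $\bar\mu+\sum_j\varpi_{r_j}$. We normalize $\sigma_W$ so that $\bra\lambda U_A\ket\xi=A$. Define the linear form
\[
\psi(u)=\bra\lambda\Phi_W(\ket\mu\otimes u),\qquad u\in W.
\]
By \eqref{eq:prod}, the correlation function of the $L$ one-site VOs is a monomial times $\prod_{j<k}F_{r_jr_k}(z_j/z_k)\,\psi$. For $x\in U^+$ of affine weight $\nu$, the coproduct gives
\begin{equation}\label{eq:pass}
x\,\Phi_W(\ket\mu\otimes u)=q^{(\mu,\nu)}\,\Phi_W(\ket\mu\otimes xu).
\end{equation}

\subsection{Correlation functions of currents}
Give each variable $w_a$ a colour $i_a\in I$, and put
\[
g_{ab}=\frac{w_a-w_b}{w_a-q^{-(\alpha_{i_a},\alpha_{i_b})}w_b}.
\]
It is a standard consequence of \eqref{eq:quad} (see \cite{En}) that
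\begin{equation}\label{eq:P}
\bra\lambda x^-_{i_1}(w_1)\cdots x^-_{i_M}(w_M)\ket\xi=P(w)\prod_{a<b}g_{ab},
\end{equation}
expanded in $|w_1|\gg\cdots\gg|w_M|$. Here $P$ is rational and does not depend on the ordering of the coloured variables. The same holds between any two homogeneous vectors. For $\mathfrak{sl}(2)$ and $L$ even, $P$ is a monomial times the Macdonald polynomial of \cite{FZ}. We now compute it in general, using the shuffle product
\[
(P'*P'')(w)=\sum_JP'(w_J)P''(w_{J^c})\prod_{a\in J,\,b\notin J}g_{ab}^{-1},
\]
where $J$ runs over the subsets having the colours required by $P'$.

Let $\underline\lambda=w_0\bar\lambda$, and let $\ket\nu$ denote the extremal vector of $V(\lambda)$ of classical weight $\nu$. We first join $\ket\xi$ to $\ket{\underline\lambda}$. Write $\nu=\wt\xi$ as $\nu^\circ+\beta$, with $\nu^\circ$ in the Weyl orbit of $\bar\lambda$ and $\beta\in\sum_j\mathbb Z_{\ge0}\,\ell_j\alpha_j$. This is possible because $\nu/c$ lies in the closure of a dominant alcove, whose vertex in the coroot lattice is dominant.

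If $\beta\ne0$, choose $j$ with $(\beta,\alpha_j)=cn>0$; then $\alpha_j$ occurs in $\beta$. There are two moves:
\begin{enumerate}
\item if $(\nu^\circ,\alpha_j)>0$, pass to $(s_j\nu^\circ,\beta)$, and put $m=-n$, $t=\langle\nu^\circ,\alpha_j^\vee\rangle$;
\item otherwise pass to $(s_j\nu^\circ,\beta-\ell_j\alpha_j)$, and put $m=1-n$, $t=\ell_j+\langle\nu^\circ,\alpha_j^\vee\rangle$.
\end{enumerate}
At most two moves with the same $j$ decrease $\beta$. Once $\beta=0$, use move (1) with $n=0$ until $\nu=\underline\lambda$.

In every move the new weight is $\nu'=\nu-t\alpha_j$, and
\[
m\le0,\qquad 0\le t\le\ell_j,\qquad \langle\nu',\alpha_j^\vee\rangle+m\ell_j=-t .
\]
By extremality, $\ket\nu\propto(x^+_{j,m})^t\ket{\nu'}$ and $x^+_{j,m'}\ket{\nu'}=0$ for $m'>m$. Reading the moves backwards gives an explicit word
\[
\ket\xi\propto x^+_{j_K,m_K}\cdots x^+_{j_1,m_1}\ket{\underline\lambda},\qquad m_a\le0 .
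\]
Choose also a word $f_{i'_1}f_{i'_2}\cdots$ taking $\ket\lambda$ to a nonzero multiple of $\ket{\underline\lambda}$. It is empty for $\lambda=\ell\Lambda_0$.

\begin{proposition}\label{prop:P}
Put $P_0=1$, $\nu_a=\underline\lambda+\alpha_{j_1}+\cdots+\alpha_{j_{a-1}}$, and
\[
P_a=\gamma^{-m_a}q^{-(\underline\lambda,\alpha_{j_a})}\;w^{m_a}*P_{a-1}\ -\ \gamma^{m_a}q^{(\nu_a,\alpha_{j_a})}\;P_{a-1}*w^{m_a},
\]
where $w$ has colour $j_a$. Up to a nonzero constant, $P$ is obtained from $P_K$ by sending variables of colours $i'_1,i'_2,\ldots$ to infinity, in this order.
\end{proposition}
\begin{proof}
Let $y_a=x^+_{j_a,m_a}\cdots x^+_{j_1,m_1}\ket{\underline\lambda}$. We claim that $a_{i,n}y_a=0$ for $n>0$. This is true for extremal vectors, whose classical weights do not occur in lower degree. For $m'>m$, \eqref{eq:quad} expresses $x^+_{j,m'}x^+_{j,m}$ through products whose right factor has index greater than $m$. By induction on $k$, we get $x^+_{j,m'}(x^+_{j,m})^k\ket{\nu'}=0$ in each move. The claim follows from \eqref{eq:ax}.

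Now consider $\bra{\underline\lambda}x^-(w_1)\cdots x^-(w_a)\,x^+_{j_a,m_a}y_{a-1}$. Move $x^+_{j_a,m_a}$ to the left using \eqref{eq:ef}. It kills $\bra{\underline\lambda}$, since $m_a\le0$ and $\underline\lambda$ is the lowest weight in degree zero. In the commutator terms, move $k^-$ to the left and $k^+$ to the right, where they act by $q^{-(\underline\lambda,\alpha_{j_a})}$ and $q^{(\nu_a,\alpha_{j_a})}$. Each crossing of the variables $w_b,w_{b'}$, with $b<b'$, produces the factor $g_{bb'}/g_{b'b}$. This is the stated recursion. So $P_K$ is proportional to the function in \eqref{eq:P} with $\bra\lambda$ replaced by $\bra{\underline\lambda}$.

Finally, $\bra\lambda\propto\bra{\underline\lambda}f_{i'_1}f_{i'_2}\cdots$. Next to a covector of degree zero, $f_i$ is the limit of $x_i^-(w)$ as $w\to\infty$. In this limit the factors $g$ involving $w$ tend to $1$.
\end{proof}

\subsection{Integral formulae}
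Write $\oint$ for $\oint\cdots\oint\prod_a\frac{dw_a}{2\pi i\,w_a}$, that is, the constant term of the indicated expansion.

For the spin components we need some notation. Let each $u_j\in V^{r_j}_{z_j}$ be a word in the $f_i$ ($i\in I$) applied to $v$. Label all the letters by $a=1,\dots,M$. The letter $a$ is $f_{i_a}$, and it acts on a vector of weight $\theta_a$.

A subset $J$ of the letters defines an order $\prec$ on the variables, as follows. Write $z_L,\dots,z_1$ from left to right. At site $j$, take the letters in the order in which they act. Place $w_a$ just to the right of the block formed by $z_j$ and the earlier letters of that site if $a\in J$, and just to its left otherwise. Then $\prec$ means ``to the left of''.

\begin{theorem}\label{thm:int}
The form $\psi$ is determined by the following formula, valid for $m_1,\dots,m_M\ge1$ and expanded in $|w_1|\gg\cdots\gg|w_M|\gg|z_j|$:
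\begin{equation}\label{eq:int1}
\psi(x^-_{i_1,m_1}\cdots x^-_{i_M,m_M}v_W)=\oint P(w)\prod_aw_a^{m_a}\prod_{a<b}g_{ab}\prod_{a,j:\,r_j=i_a}\frac{w_a}{w_a-\gamma z_j}.
\end{equation}
Its spin components are
\begin{multline}\label{eq:int2}
\psi(u_1\otimes\cdots\otimes u_L)=\sum_J\prod_{a\in J}\big(-q^{-(\alpha_{i_a},\theta_a)}\big)\\
\times\oint P(w)\prod_{w_a\prec w_b}g_{ab}\prod_{\substack{r_j=i_a\\ w_a\prec z_j}}\frac{w_a}{w_a-\gamma z_j}\prod_{\substack{r_j=i_a\\ z_j\prec w_a}}\frac{w_a}{\gamma w_a-z_j},
\end{multline}
where each term is expanded with moduli decreasing from left to right. In both formulae, the value is zero if the colours do not add up to $\wt\xi-\bar\lambda$.
\end{theorem}
\begin{proof}
Apply \eqref{eq:pass} to $C^mK_i^{-1}x^-_{i,m}$, $m\ge1$. The Cartan factors cancel the power of $q$, so $x^-_{i,m}$ passes through $\Phi_W(\ket\mu\otimes\cdot\,)$ unchanged. The left side of \eqref{eq:int1} is therefore
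\[
\bra\lambda x^-_{i_1,m_1}\cdots x^-_{i_M,m_M}\prod_jE^-_{r_j}(z_j)\ket\xi .
\]
Move the $E^-$ to the left by \eqref{eq:ope} and use \eqref{eq:P}. These values determine $\psi$ by Lemma~\ref{lem:gen}.

For \eqref{eq:int2}, factor $\Phi_W$ into one-site VOs by \eqref{eq:prod}. Their components $\Phi_u=\Phi(\,\cdot\otimes u)$ satisfy
\[
\Phi_{f_iu}=f_i\Phi_u-q^{-(\alpha_i,\wt u)}\Phi_uf_i .
\]
Expanding these commutators gives the sum over $J$. In each term, move the $E^-$ to the left and the remaining factors of the $\phi$'s to the right. By \eqref{eq:ope} and (F2), this gives the last two products, together with the scalar of \eqref{eq:prod}, which cancels. What is left is \eqref{eq:P}.
\end{proof}

The $u_j$ in \eqref{eq:int2} span $V^{r_j}_{z_j}$ whenever this module is irreducible over $U_q(\g)$, which is always so in type $A$. Formula \eqref{eq:int1} covers all cases.

\subsection{Polynomiality}
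Define
\[
\Psi=\Psi_W=\prod_jz_j^{o_{r_j}}\ D_W\,\psi ,
\]
where all the $o_r$ are computed from the same weight $\mu$. The entries of $\Psi$ are its values on a tensor product basis of the lattice.

\begin{theorem}\label{thm:pol}
The entries of $\Psi$ lie in $A[z_1,\dots,z_L]$ and have no common factor in $\mathbb C(q)[z_1,\dots,z_L]$. They are homogeneous of degree
\[
\sum_{j<k}m_{r_jr_k}+\frac1{2c}\Big(|\bar\lambda|^2-|\bar\mu|^2+\sum_j\big(|\bar\mu|^2-|\overline{\tau_{r_j}\mu}|^2\big)\Big).
\]
Moreover, there is $x\in U_A^+$ such that
\begin{equation}\label{eq:simple}
\Psi(xv_W)=\prod_jz_j^{o_{r_j}}\ D_W .
\end{equation}
\end{theorem}
\begin{proof}
The right side of \eqref{eq:int1} is an $A[z]$-linear combination of elements of $\bra\lambda U_A\ket\xi=A$. By Lemma~\ref{lem:gen}, $D_W\psi$ thus has entries in $\mathcal A$. Since $\bra\lambda U_A=\bra\lambda U_A^+$, there is a homogeneous $x\in U_A^+$ for which $\bra\lambda x\ket\xi$ is a unit. By \eqref{eq:pass} and the grading, $\psi(xv_W)$ is then a unit of $A$. Rescaling $x$ gives \eqref{eq:simple}.

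Formula \eqref{eq:int1} also shows that $\psi$ is homogeneous of degree $-\deg\xi$. With \eqref{eq:moments}, this gives the stated degree. By \eqref{eq:simple}, it remains to study the divisors $z_k=q^tz_j$ ($j<k$) and $z_j=0$.

\emph{The divisors $z_k=q^tz_j$.} Split $W=W'\otimes W''$ between the sites $k-1$ and $k$, and put $y=\Phi_{W'}(\ket\mu\otimes\bar v^{\otimes(k-1)})$. This vector is nonzero by \eqref{eq:pass}, because the $e_i$ take $\bar v^{\otimes(k-1)}$ to $v_{W'}$. By \eqref{eq:pass}, (F1) and \eqref{eq:eig},
\[
E_s^+(z)\,y=\prod_{j<k}F_{r_j^*s}(q^\eta z_j/z)^{-1}\,y .
\]
Using \eqref{eq:F} and \eqref{eq:prod}, we find that up to a monomial
\[
\Phi_W(\ket\mu\otimes\bar v^{\otimes(k-1)}\otimes v_{W''})=\prod_{j<k\le l}D_{r_jr_l}(z_j,z_l)^{-1}\ \prod_{l\ge k}E^-_{r_l}(z_l)\ \sigma_{W''}\,y .
\]
Its component of lowest degree is the product of the $D^{-1}$ times a nonzero vector independent of $z_k,\dots,z_L$. By \eqref{eq:pass}, the coordinates of this component are Laurent polynomial combinations of the entries of $\psi$. So $\psi$ has a pole along $z_k=q^tz_j$ whose order is the full multiplicity of this factor in $D_W$.

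\emph{The divisors $z_j=0$.} By Theorem~\ref{thm:vo}, reordering the sites composes $\psi$ with $R$-matrices $\check R$. These are regular and invertible at $z_j=0$, so we may take $j=1$. Put $\mu'=\tau_{r_1}\mu$ and apply \eqref{eq:prod} with $W'=V^{r_1}_{z_1}$. The degree $d$ component of $\Phi_{W'}(\ket\mu\otimes u)$ is proportional to $z_1^{d-o_{r_1}}$. Hence $z_1^{o_{r_1}}\psi$ is regular at $z_1=0$, and only degree zero vectors of $V(\mu')$ contribute to its value there.

This value has the following two properties.
\begin{itemize}
\item[($*$)] It vanishes on $u\otimes W''$ if $\wt u>\bar\mu'-\bar\mu$. It is nonzero on $u\otimes W''$ for some $u$ of weight $\bar\mu'-\bar\mu$.
\end{itemize}
Indeed, for $u$ of this weight the degree zero component is a multiple of $\ket{\mu'}$. The value is then a product of the forms $\psi$ of $W'$ and of $W''$, which are both nonzero. Since $D_W\ne0$ at $z_1=0$, the proof is complete.
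\end{proof}

For $\mathfrak{sl}(2)$ with $L=2n$ and $\bar\mu=k\omega_1$, the degree is $\ell n(n-1)+kn$, as in \cite{FZ}. For $L$ copies of the $\ell$th symmetric power of $\mathbb C^N$, with $L=Nn$ and $\mu=\ell\Lambda_0$, it is $\ell Nn(n-1)/2$.

\subsection{Quantum Knizhnik--Zamolodchikov equation}
Write $r=r_L$ and $W=X\otimes V^r_{z_L}$, and let $W^{\rm rot}=V^r_{q^{-2p}z_L}\otimes X$. Define
\[
S:W^{\rm rot}\to W,\qquad S(y\otimes x)=q^{-(\bar\lambda+\bar\mu+2\rho,\,\wt y)}\,x\otimes y .
\]
Fractional powers of $q$ occur only as overall factors; we fix a root of $q$ to define them. Put $\Cas(\mu)=(\bar\mu,\bar\mu+2\rho)$.

\begin{theorem}\label{thm:qkz}
If $W'$ is obtained from $W$ by exchanging the sites $j$ and $j+1$, then
\begin{equation}\label{eq:exch}
\Psi_W=\Psi_{W'}\circ\check{\mathbf R}_{j,j+1}(z_j,z_{j+1}).
\end{equation}
Furthermore $\Psi_W\circ S=\kappa\,\Psi_{W^{\rm rot}}$, where
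\begin{equation}\label{eq:kappa}
\kappa=q^{\Cas(\mu)-\Cas(\tau_r\mu)}\prod_{j<L}(-1)^{n_{r_jr}}\,q^{p\,m_{r_jr}} .
\end{equation}
Together these relations give the $q$KZ equation with step $q^{-2p}$.
\end{theorem}
\begin{proof}
Since $\phi_W=\phi_{W'}$, Theorem~\ref{thm:vo} gives $\Phi_W=\Phi_{W'}\circ\check R_{j,j+1}$. This is \eqref{eq:exch}.

For cyclicity we check the conditions of (F3). Let $i\in\hat I$ and $m=\lambda_i+1$. Let $x,y$ be weight vectors such that $e_i^m(x\otimes y)$ has weight $\bar\lambda-\bar\mu$. Their $K_i$-eigenvalues $q_i^{h_x},q_i^{h_y}$ then satisfy $h_x+h_y=-(\lambda_i+\mu_i+2)$. In terms of divided powers,
\begin{align*}
e_i^{(m)}(x\otimes y)&=\sum_{a+b=m}q_i^{ab+bh_x}\,e_i^{(a)}x\otimes e_i^{(b)}y,\\
e_i^{(m)}(y\otimes x)&=\sum_{a+b=m}q_i^{ab+ah_y}\,e_i^{(b)}y\otimes e_i^{(a)}x .
\end{align*}
Under $S$, each $e_i$ acting on $y$ contributes $q_i^{-(\lambda_i+\mu_i+2)}=q_i^{h_x+h_y}$. For $i=0$ this includes the factor $q^{-2p}$ from the spectral parameter. Since $ah_y+b(h_x+h_y)=mh_y+bh_x$, the vector $Se_i^{(m)}(y\otimes x)$ is a multiple of $e_i^{(m)}(x\otimes y)$.

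By (F3) and Theorem~\ref{thm:vo}, $\Psi_W\circ S=\kappa\Psi_{W^{\rm rot}}$ for some rational function $\kappa$. Both forms have coprime polynomial entries, so $\kappa$ is constant.

To compute it, set $z_L=0$ and $\mu'=\tau_r\mu$. Take $y$ of weight $\nu=\bar\mu'-\bar\mu$ and $x$ of weight $\bar\lambda-\bar\mu'$ with $\Psi_{W^{\rm rot}}(y\otimes x)\neq0$; they exist by ($*$). Use \eqref{eq:exch} to move the last site of $W$ to the front. By ($*$), only the leading term of \eqref{eq:R0} contributes. Hence
\[
\kappa=q^{-(\bar\lambda+\bar\mu+2\rho,\nu)+(\bar\lambda-\bar\mu',\nu)}\prod_{j<L}q^{-(\varpi_{r_j},\varpi_r)}\prod_{t\in T_{r_jr}}(-q^t).
\]
By \eqref{eq:moments}, this is \eqref{eq:kappa}.
\end{proof}

\section{Application to integrable spin chains}\label{sec:spin}
\subsection{The model}
We now reduce the lattices at $q=\zeta$, where the step $q^{-2p}$ equals $1$. The form $\Psi$ is well defined there, and it is nonzero by \eqref{eq:simple}. The $R$-matrices are well defined for generic spectral parameters.

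For $r\in I$, take the auxiliary space $Y=V^r_u$, labelled $0$. Let $\mathbf R$ be $\check{\mathbf R}$ followed by the flip, and set
\[
\mathbf T_r(u)=\tr_Y\Big(q^{(\bar\lambda+\bar\mu+2\rho,\,\wt)}_{\ 0}\ \mathbf R_{0L}(u,z_L)\cdots\mathbf R_{01}(u,z_1)\Big),
\]
where the twist acts on $Y$. For $\mathfrak{sl}(2)$ and $L$ even, this is the model of \cite{FZ}, up to sign and transposition.

\subsection{The simple eigenvalue}
\begin{theorem}\label{thm:eig}
Let $q=\zeta$, where $\zeta^2$ is a primitive root of unity of order $d_0(\ell+h^\vee)$. For every $r\in I$ and generic $u,z_1,\dots,z_L$,
\[
\Psi_W\circ\mathbf T_r(u)=\zeta^{-p\,n_{rr^*}}\kappa^{-1}\,\Psi_W .
\]
Here $\kappa$ is the constant \eqref{eq:kappa} for the sequence of nodes $(r^*,r_1,\dots,r_L,r)$. The eigenvalue is thus a root of unity, independent of all spectral parameters.
\end{theorem}
\begin{proof}
We begin at generic $q$. Put $X=V^{r^*}_{q^\eta u}$. By \eqref{eq:eig}, $Y$ is the dual of $X$, with intertwiners $\ev:Y\otimes X\to\mathbf 1$ and $\coev:\mathbf 1\to X\otimes Y$. Choose $\bar v$ to generate the lowest weight space of the lattice of $Y$, and normalize by $\ev(\bar v\otimes v)=1$. Then $\ev$ is integral, because $v$ generates the lattice of $X$.

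Duality gives $\Hom_U(Y\otimes X,X\otimes Y)\cong\Hom_U(X\otimes X,X\otimes X)$. The latter is one-dimensional, since $v\otimes v$ generates $X\otimes X$ by Lemma~\ref{lem:gen} and \eqref{eq:range}. Therefore
\[
\check{\mathbf R}_{YX}=\epsilon\,\coev\circ\ev,\qquad
\epsilon=\frac{D_{rr^*}(\gamma^{-1},\gamma q^\eta)}{D_{rr^*}(q^\eta,1)}=\prod_{t\in T_{rr^*}}\frac{q^p(1-q^{t+\eta-2p})}{1-q^{t+\eta}},
\]
where the value of $\epsilon$ comes from Lemma~\ref{lem:diag}. By \eqref{eq:range}, $t+\eta$ is even and lies strictly between $0$ and $2p$. Hence
\begin{equation}\label{eq:unit}
D_{rr^*}(q^\eta,1)\ne0\quad\text{and}\quad\epsilon=\zeta^{p\,n_{rr^*}}\qquad\text{at }q=\zeta .
\end{equation}
In particular $\check{\mathbf R}_{YX}$ is integral, and so is $\coev=\epsilon^{-1}\check{\mathbf R}_{YX}(\bar v\otimes v)$.

Since $\tau_r\tau_{r^*}=1$, adding the sites $X$ and $Y$ does not change $\lambda$. By (F3) and Theorem~\ref{thm:vo}, and then by \eqref{eq:exch}, there is a scalar $a$ such that
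\begin{equation}\label{eq:rec}
\Psi_{XYW}\circ(\coev\otimes1)=a\,\Psi_W,\qquad \Psi_{YXW}=\epsilon\,a\,\ev\otimes\Psi_W .
\end{equation}
Evaluating the first identity on the vector in \eqref{eq:simple} shows that $a$ is regular at $q=\zeta$.

Now set $q=\zeta$. Move $Y$ through $W$ by the exchange relation, then to the front by cyclicity. Its spectral parameter does not change, so
\[
\Psi_{XYW}=\kappa\,\Psi_{YXW}\circ S^{-1}\check{\mathbf R}_{YW}=\kappa\,\epsilon\,a\,(\ev\otimes\Psi_W)\circ S^{-1}\check{\mathbf R}_{YW}.
\]
The left side is nonzero, by \eqref{eq:simple} for the longer chain and \eqref{eq:unit}. Thus $a\ne0$ at $q=\zeta$. Composing with $\coev\otimes1$ closes the $Y$ line into the twisted trace. By \eqref{eq:rec} we obtain $a\Psi_W=\kappa\,\epsilon\,a\,\Psi_W\circ\mathbf T_r(u)$, and we may divide by $a$.
\end{proof}

\subsection{The ground state conjecture}
Let $\g=\mathfrak{sl}(2)$, so that $p=\ell+2$. In \cite[\S4.2]{FZ} it is conjectured that, at $q=-e^{\pm i\pi/p}$ and for all $\bar\mu=k\omega_1$, the zero energy eigenvector is the ground state of the Hamiltonian $\mathbf H$ derived from the transfer matrix. Theorem~\ref{thm:eig} cannot be strengthened in this way.

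\begin{proposition}\label{prop:gs}
Let $\ell\ge6$, $k=0$, $L=2$ and $q=-e^{\pm i\pi/(\ell+2)}$. Then $\mathbf H$ has both a negative and a positive eigenvalue in the sector of zero magnetization. In particular, the zero energy vector is a ground state of neither $\mathbf H$ nor $-\mathbf H$.
\end{proposition}
The proof is in appendix~\ref{app:two}. We do not determine here for which $\ell$, $k$ and $L$ the conjecture does hold.

\appendix
\section{Baxter operators}\label{app:baxter}
Let $W'=V^{r_1}_{z_1}\otimes\cdots\otimes V^{r_{L-1}}_{z_{L-1}}$, $s=r_L$ and $z=z_L$. Let $a^0_{s,n}$ be the eigenvalue of $a_{s,n}$ on $v_{W'}$. On $W'$, consider
\[
Q(z)=\exp\Big(\sum_{n>0}\frac{\gamma^n}n\,(a_{s,n}-a^0_{s,n})\,z^{-n}\Big).
\]
It fixes $v_{W'}$. By \eqref{eq:ax},
\begin{equation}\label{eq:Q}
Q(z)^{\pm1}x_i^\mp(w)=(1-\gamma w/z)^{\delta_{is}}\,x_i^\mp(w)\,Q(z)^{\pm1}.
\end{equation}
By (F1) and \eqref{eq:eig}, it acts on $\bar v^{\otimes(L-1)}$ by $D'=\prod_{j<L}D_{r_js}(z_j/z,1)$.

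\begin{proof}[Proof of Lemma~\ref{lem:gen}]
By the Drinfeld relations, $N$ is spanned by words in the $x^-_{i,m}$ applied to $v_W$. For fixed $i$, the operators $x^-_{i,m}$ on $W_{\mathcal A}$ span a finitely generated $\mathcal A$-module, as $\mathcal A$ is Noetherian. So those with $m\ge m_0$ span it, for some $m_0$. Commuting with $a_{i,1}$ shifts all indices in a linear relation, so we may take $m_0=1$. This proves the second assertion.

The first is proved by induction on $L$, the case $L=1$ being trivial. Let $N'$ be the analogue of $N$ for $W'$. By \eqref{eq:iota} and \eqref{eq:Q},
\[
(w-\gamma z)^{\delta_{is}}x_i^-(w)\big(Q(z)u\otimes v\big)=(-z)^{\delta_{is}}\,Q(z)x_i^-(w)u\otimes v .
\]
Starting from $u=v_{W'}$, we get $Q(z)N'\otimes v\subset N$.

By \eqref{eq:Q}, the coefficients of $Q(z)=1+O(z^{-1})$ preserve $N'$, and hence so do those of $D'Q(z)^{-1}$. We claim that the latter series is a polynomial in $z^{-1}$. By induction and Weyl group symmetry, $\bar v^{\otimes(L-1)}$ generates $W'$ over the field of fractions. So $W'$ is spanned by words in the $x^+_{i,m}$ applied to this vector. The operator $D'Q(z)^{-1}$ fixes the vector, and \eqref{eq:Q} proves the claim.

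It follows that $D'N'\subset Q(z)N'[z^{-1}]$, so $D'N'\otimes v\subset N$. By induction, $D_WW'_{\mathcal A}\otimes v\subset N$. Finally, $W'_{\mathcal A}\otimes v$ generates $W_{\mathcal A}$, because $U_A$ is a Hopf algebra and $v$ generates the last lattice.
\end{proof}

The next lemma is a variant of the formula for diagonal entries in \cite[\S2.3]{FM}.

\begin{lemma}\label{lem:diag}
The coefficient of $v\otimes\bar v$ in $\check R(z_1,z_2)(\bar v\otimes v)$ is
\[
D_{rs}(\gamma^{-1}z_1,\gamma z_2)/D_{rs}(z_1,z_2).
\]
\end{lemma}
\begin{proof}
Let $\mathrm{pr}:V^s_{z_2}\otimes V^r_{z_1}\to V^r_{z_1}$ take the coefficient of $v$ in the first factor. It commutes with $f_i$. By (F1) it commutes with $a_{i,\pm1}$ up to an additive scalar, and hence with all $x^-_{i,m}$. So $G=\mathrm{pr}\circ\check R\circ\iota$ fixes $v$ and satisfies the last relation of \eqref{eq:iota}, with node $s$ and parameter $z_2$. With \eqref{eq:Q}, this gives
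\[
GQ(z_2)\,x_i^-(w)=(\gamma-w/z_2)^{\delta_{is}}\,x_i^-(w)\,GQ(z_2).
\]
A word taking $v$ to $\bar v$ contains $n_{rs}$ letters of colour $s$. Thus $GQ(z_2)\bar v=\gamma^{n_{rs}}Q(\gamma^2z_2)\bar v$, which is the assertion.
\end{proof}

\section{The two-site Hamiltonian}\label{app:two}
We prove Proposition~\ref{prop:gs} in the conventions of \cite{FZ}. The spin $\ell/2$ module has basis $v_0,\dots,v_\ell$, with
\[
ev_b=[\ell-b]v_{b+1},\qquad fv_b=[b]v_{b-1},\qquad Kv_b=q^{2b-\ell}v_b .
\]
For $L=2$ and $k=0$, we have $i\mathbf H=h+\tilde S^{-1}h\tilde S$, where
\[
h=\check{\mathbf R}'(1)=\sum_{j=0}^\ell\Big(\sum_{m=1}^j\frac{q^{2m}+1}{q^{2m}-1}\Big)P_j .
\]
Here $P_j$ projects onto spin $j$, and $\tilde S(v_b\otimes v_{\ell-b})=(-q)^{2b-\ell}v_{\ell-b}\otimes v_b$.

Take $q$ generic at first. The singlet is $\sum_bs_b\,v_b\otimes v_{\ell-b}$, with
\[
s_b/s_{b-1}=-q^{\ell-2b}[\ell-b+1]/[b].
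\]
Identify a function $x$ on $\{0,\dots,\ell\}$ with $\sum_bx_bs_b\,v_b\otimes v_{\ell-b}$. Then $\tilde S$ is the reflection $b\mapsto\ell-b$, and the Casimir operator is
\[
(fe\,x)_b=q^{2b-\ell}\big([b+1][\ell-b](x_b-x_{b+1})+[b][\ell-b+1](x_b-x_{b-1})\big).
\]
This operator is symmetric for the weight $q^{-2b}$. It is triangular in the basis $q^{-2jb}$, $0\le j\le\ell$, with diagonal entries $[j][j+1]$. So the spin $j$ vector is the orthogonal polynomial of degree $j$ in $q^{-2b}$.

We claim that
\begin{equation}\label{eq:h}
(hx)_b=\sum_{d\ne0}\frac{q^{-d}}{q^{|d|}-q^{-|d|}}\,(x_b-x_{b+d}),
\end{equation}
where $0\le b+d\le\ell$. The right side is symmetric for the same weight. It sends $q^{-2jb}$ to
\[
q^{-2jb}\sum_{m=1}^j\Big(\sum_{d=1}^{\ell-b}q^{-2md}-\sum_{d=1}^bq^{2md}\Big)
=q^{-2jb}\sum_{m=1}^j\Big(\frac{q^{2m}+1}{q^{2m}-1}+c_m\,q^{2mb}\Big),
\]
with constants $c_m$. Being symmetric and triangular, it is diagonal on the orthogonal polynomials. It has the same eigenvalues as $h$, which proves \eqref{eq:h}.

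Now let $q=-e^{\pm i\theta}$, with $\theta=\pi/p$ and $p=\ell+2$. The $s_b$ stay finite and nonzero. Adding \eqref{eq:h} to its reflection shows that $\mp\mathbf H$ is the real symmetric operator with quadratic form
\[
\mathcal E(x)=\sum_{b<b'}\cot\big((b'-b)\theta\big)\,(x_b-x_{b'})^2 .
\]
The constant function, that is the singlet, is the zero energy vector. The indicator function of $b=0$ gives $\mathcal E=\sum_{d=1}^{p-2}\cot d\theta=\cot\theta>0$.

For $x_b=b$, pair the terms $d$ and $p-d$:
\[
\mathcal E=\sum_{d=1}^{p-1}(p-1-d)\,d^2\cot d\theta=\sum_{1\le d<p/2}(p-2d)\big(p-d(p-d)\big)\cot d\theta .
\]
The terms with $d\ge2$ are negative. For $p\ge8$ we have $\cot2\theta\ge(\sqrt2-1)\cot\theta$, and hence
\[
\mathcal E\le\big(p-2-(\sqrt2-1)(p-4)^2\big)\cot\theta<0 .
\]
So $\mathbf H$ has eigenvalues of both signs.\qed

\begin{thebibliography}{RTVZ}
\bibitem[Be]{Be} J.~Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994).
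\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{Quantum affine algebras and their representations}, CMS Conf. Proc. 16 (1995).
\bibitem[Da]{Da} I.~Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ec. Norm. Sup. 31 (1998).
\bibitem[DJO]{DJO} E.~Date, M.~Jimbo and M.~Okado, \emph{Crystal base and $q$-vertex operators}, Comm. Math. Phys. 155 (1993).
\bibitem[DZ]{DZ} P.~Di~Francesco and P.~Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials}, J. Phys. A 38 (2005).
\bibitem[En]{En} B.~Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups 5 (2000).
\bibitem[FH]{FH} E.~Frenkel and D.~Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. 164 (2015).
\bibitem[FM]{FM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001).
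\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, arXiv:2007.03159.
\bibitem[FOS]{FOS} G.~Fourier, M.~Okado and A.~Schilling, \emph{Perfectness of Kirillov--Reshetikhin crystals for nonexceptional types}, Contemp. Math. 506 (2010).
\bibitem[FR]{FR} I.~Frenkel and N.~Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. 146 (1992).
\bibitem[FZ]{FZ} T.~Fonseca and P.~Zinn-Justin, \emph{Higher spin polynomial solutions of quantum Knizhnik--Zamolodchikov equation}, arXiv:1212.4672.
\bibitem[GW]{GW} S.~Gautam and C.~Wendlandt, \emph{Poles of finite-dimensional representations of Yangians}, arXiv:2009.06427.
\bibitem[HJ]{HJ} D.~Hernandez and M.~Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012).
\bibitem[Ko]{Ko} Y.~Koyama, \emph{Staggered polarization of vertex models with $U_q(\widehat{sl(n)})$-symmetry}, Comm. Math. Phys. 164 (1994).
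\bibitem[KT]{KT} M.~Kasatani and Y.~Takeyama, \emph{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials}, arXiv:math/0608773.
\bibitem[MV]{MV} E.~Mukhin and A.~Varchenko, \emph{Quantization of the space of conformal blocks}, arXiv:q-alg/9710039.
\bibitem[MY]{MY} E.~Mukhin and C.~A.~S.~Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem[PS]{PS} V.~Pasquier and H.~Saleur, \emph{Common structures between finite systems and conformal field theories through quantum groups}, Nuclear Phys. B 330 (1990).
\bibitem[RTVZ]{RTVZ} R.~Rim\'anyi, V.~Tarasov, A.~Varchenko and P.~Zinn-Justin, \emph{Extended Joseph polynomials, quantized conformal blocks, and a $q$-Selberg type integral}, arXiv:1110.2187.
\bibitem[Zh]{Zh} H.~Zhang, \emph{Theta series for quantum loop algebras and Yangians}, arXiv:2307.04043.
\end{thebibliography}
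\end{document}
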